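\documentclass{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\kk}{{\Bbbk}}
\newcommand{\Z}{{\mathbb{Z}}}
\newcommand{\Ecal}{{\mathcal{E}}}
\newcommand{\Fcal}{{\mathcal{F}}}
\newcommand{\Rcal}{{\mathcal{R}}}
\newcommand{\Tcal}{{\mathcal{T}}}
\newcommand{\rr}{{\mathfrak{r}}}
\newcommand{\jj}{{\mathfrak{j}}}
\newcommand{\tens}{\otimes}
\newcommand{\id}{{\rm id}}
\newcommand{\tr}{{\rm tr}}
\newcommand{\Hom}{{\rm Hom}}
\newcommand{\End}{{\rm End}}
\newcommand{\GL}{{\rm GL}}

\begin{document}

\title[Semisimple Hopf actions on skew polynomial rings]{Reflection groups associated to semisimple Hopf actions on skew polynomial rings}
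\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We study homogeneous inner faithful actions of a semisimple Hopf algebra $H$ on a skew polynomial ring $A$, with any number of variables and any parameters. We show that the invariant ring $A^H$ has finite global dimension if and only if $H$ is generated by a certain canonical coideal, which for a group algebra is given by the quasi-reflections. In this case $A^H$ is again a skew polynomial ring, and its generators have the degrees of a complex reflection group of order $\dim H$. This answers, for semisimple $H$, the question of Kirkman, Kuzmanovich and Zhang whether their Shephard-Todd-Chevalley theorem for skew polynomial rings has a Hopf algebra version. The proof writes $A$ as a cotwist of a commutative polynomial ring and shows that $H$ necessarily commutes with the resulting Yang-Baxter operator. We also deduce that the semisimple Hopf algebras which act on skew polynomial rings are precisely the Hopf subalgebras of group algebras twisted along an abelian subgroup.
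\end{abstract}
\maketitle

\section{Introduction}

Let $\kk$ be an algebraically closed field of characteristic zero and $V$ a vector space with basis $x_1,\dots,x_n$. Scalars $q_{ij}$ with $q_{ii}=q_{ij}q_{ji}=1$ define an involutive solution of the Yang-Baxter equation in diagonal form,
\[ R(x_i\tens x_j)=q_{ij}\,x_j\tens x_i. \]
Its quantum space $A=\kk_R[V]$ is the skew polynomial ring with relations $x_ix_j=q_{ij}x_jx_i$. When all $q_{ij}=1$ this is the symmetric algebra $\kk[V]$, and the theorem of Shephard, Todd and Chevalley \cite{ST,Ch} says that the invariants of a finite subgroup of $\GL(V)$ form a polynomial ring exactly when the subgroup is generated by reflections. Kirkman, Kuzmanovich and Zhang \cite{KKZ2} extended this to finite groups acting on any skew polynomial ring, with reflections replaced by `quasi-reflections'.

A noncommutative $A$ also has symmetries which do not form a group but a Hopf algebra $H$, and \cite{KKZ2} asks for a version of the theorem in that setting. Many actions with $A^H$ of finite global dimension are now known. They include the Kac-Paljutkin algebra \cite{KKZ3}, the families in \cite{FKMW1,FKMW2}, and duals of group algebras \cite{KKZ4,Cr1,GKMV,BR2}, the last of these recently obtained from set-theoretic solutions of the Yang-Baxter equation \cite{Cr2}. As far as we know there has been no general criterion, and the survey \cite{Ki} records that none had been conjectured. One difficulty is that $H$ need not have a distinguished basis whose members could be called reflections. Another is that the actions themselves have not been classified. They are group actions when $A$ is commutative \cite{EW1} and under genericity or coprimality assumptions on the $q_{ij}$ \cite{CWZ,EW2}, while \cite{Cr1,BR1} treat group gradings in special cases.

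In this paper we overcome both difficulties for semisimple $H$. Our starting point is the method of Gateva-Ivanova and Majid \cite{GM}. They use the characters of a finite abelian group to write the quantum space of a square-free multipermutation solution of level two as a cotwist of $\kk[V]$, and they relate this to a crossed module. The obstacle to doing invariant theory in the same way is that $H$ is only assumed to preserve the image of $\id-R$, and need not normalise the abelian group. We show that nevertheless (i) $H$ commutes with $R$ (Theorem~\ref{Rlinear}) and (ii) at roots of unity $H$ and the abelian group together generate a twisted finite group algebra (Theorem~\ref{untwist}). The first statement is proved in Section~3 by reduction to positive characteristic and a form of the Motzkin-Taussky theorem. In Section~4 we use the second to describe $A^H$ by a crossed module and to attach to the action a finite subgroup $W$ of $\GL(V)$.

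The criterion which results can be stated without any of this. For a simple $H$-module $X$ let $P_X(t)$ be the generating function of its multiplicities in $A$, and let $\omega$ be the central element of $H$ which acts on $X$ by
\[ \mu(X)=\frac{1}{\dim X}\,\frac{d}{dt}\Big|_{t=1}\frac{P_X(t)}{P_\kk(t)}. \]
The role of the reflections is played by the right coideal $\rr$ generated by $\omega$. Our main result, Theorem~\ref{maintheorem} in Section~5, is that $A^H$ has finite global dimension if and only if $\rr$ generates $H$ as an algebra, and that this happens if and only if $W$ is a reflection group of order $\dim H$. Then $A^H$ is a skew polynomial ring whose generators have the degrees of $W$. For a group algebra this is the theorem of \cite{KKZ2}. The passage from $H$ to $W$ was anticipated by the correspondence between `mystic' and classical reflection groups in \cite{BB}, which is interpreted as a twist in \cite{BBJM}.

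Section~6 contains examples, one of which shows that it is not enough for $\rr$ to generate $H$ as a Hopf algebra. In a short epilogue we characterise the semisimple Hopf algebras that act on some skew polynomial ring. We do not treat non-semisimple $H$, nor Artin-Schelter regular algebras other than skew polynomial rings.

\section{Preliminaries on Hopf actions}

Our references for Hopf algebras and twisting are \cite{Mo,Ma}. We write $\Delta h=h_{(1)}\tens h_{(2)}$, $\epsilon$ and $S$ for the coproduct, counit and antipode, and we put $H^+=\ker\epsilon$ and $|H|=\dim H$. A \emph{reflection} is an element $s\in\GL(V)$ of finite order such that $s-1$ has rank one.

\begin{definition}
By an \emph{action} of a finite-dimensional semisimple Hopf algebra $H$ on $A=\kk_R[V]$ we mean a left $H$-module algebra structure which preserves degrees and is \emph{inner faithful}, i.e.\ no nonzero Hopf ideal acts as zero.
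\end{definition}

The action is equivalent to a coaction, which is an algebra map
\[ \rho:A\to A\tens H^*,\quad \rho(x_j)=\sum_i x_i\tens u_{ij}. \]
A sub-bialgebra of $H^*$ is a Hopf subalgebra. Hence inner faithfulness means that the $u_{ij}$ generate $H^*$ as an algebra, or equivalently that $H$ acts faithfully on $\bigoplus_m V^{\tens m}$.

\begin{fact}\label{facts}
\begin{enumerate}
\item \cite{LR} $H^*$ is semisimple and $S^2=\id$. If $e\in H$ is the two-sided integral with $\epsilon(e)=1$, the regular character of $H^*$ is $f\mapsto |H|f(e)$.
\item \cite{NZ,Sk} A finite-dimensional Hopf algebra is free, on either side, over each right coideal subalgebra, in particular over each Hopf subalgebra.
\item \cite{Ta} If $H$ is a Hopf subalgebra of a finite-dimensional Hopf algebra $\tilde H$ and $\pi:\tilde H\to\tilde H/\tilde HH^+$ is the projection, then
\[ H=\{x\in\tilde H\mid \pi(x_{(1)})\tens x_{(2)}=\pi(1)\tens x\}.\]
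\item \cite[Lemmas 1.10, 1.11]{KKZ1}, \cite[Section 3]{KKZ4} If $A^H$ has finite global dimension then $A$ is a finitely generated free $A^H$-module.
\end{enumerate}
\end{fact}

The problem that we address is the following, see also \cite[Section 1]{Ki}.

\begin{question}\cite[Question 0.4(b)]{KKZ2}
Does the Shephard-Todd-Chevalley theorem extend to Hopf algebra actions? That is, which property of $H$ decides whether $A^H$ has finite global dimension?
\end{question}

For a simple $H$-module $X$ put $P_X(t)=\sum_m\dim\Hom_H(X,A_m)\,t^m$. Proposition~\ref{molien} and Lemma~\ref{deform} will show that $P_X/P_\kk$ is a rational function with value $\dim X$ at $t=1$, so the following makes sense.

\begin{definition}
The \emph{mean exponent} of $X$ is $\mu(X)=(P_X/P_\kk)'(1)/\dim X$. We let $\omega\in H$ be the central element acting on each simple module $X$ by $\mu(X)$. The \emph{reflection coideal} of the action is the right coideal
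\[ \rr=\{\omega_{(1)}f(\omega_{(2)})\mid f\in H^*\}. \]
\end{definition}

\begin{example}\label{groupcase}
Let $H=\kk G$. An element $g\in G$ is a \emph{quasi-reflection} if
\[ \sum_m\tr(g|A_m)\,t^m=\frac{1}{(1-t)^{n-1}(1-\lambda_gt)},\quad \lambda_g\ne1. \]
For every other $g\ne1$ this series has a pole of order at most $n-2$ at $t=1$, see \cite{KKZ1}. Orthogonality of characters then gives
\[ \omega=\sum_{g}\frac{1-g^{-1}}{1-\lambda_g}, \]
summed over the quasi-reflections. Thus $\rr$ generates $\kk G$ if and only if $G$ is generated by quasi-reflections.
\end{example}

\section{Semisimple modules and diagonalization of matrix pencils}

In this section we prove that $R$ is $H$-linear. A skew polynomial ring has many finite-dimensional modules only when its parameters are roots of unity, so we shall reduce modulo primes as in \cite{CEW,EW2}. We need two lemmas in positive characteristic. The first is an adaptation of Linchenko's trace argument \cite{Li}.

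\begin{lemma}\label{semisimple}
Let $H$ be a finite-dimensional Hopf algebra over an algebraically closed field of characteristic $p>|H|$, with a two-sided integral $e$ such that the regular character of $H^*$ is $f\mapsto|H|f(e)$. Let $A$ be an $H$-module algebra and $L$ a finite-dimensional simple $A$-module. Then $L\tens H^*$, as an $A$-module via $\rho$, is semisimple of length at most $|H|^2$.
\end{lemma}
\begin{proof}
The character of $L\tens H^*$ is $\chi(a)=|H|\,\tr(e\cdot a\,|\,L)$, so $\chi(h\cdot a)=\epsilon(h)\chi(a)$. It follows that $\chi((h\cdot a)b)=\chi(a(Sh\cdot b))$, and hence that $\jj=\{a\mid\chi(aA)=0\}$ is $H$-stable.

Let $L_1,L_2,\dots$ be the distinct composition factors of $L\tens H^*$. Since $A$ maps onto $\prod_i\End(L_i)$, we see that $\jj$ is the common annihilator of those $L_i$ whose multiplicity is prime to $p$. In particular $A/\jj$ is semisimple. The counit of $H^*$ makes $L$ a quotient of $L\tens H^*$, and by dimensions its multiplicity is at most $|H|<p$. So $\jj L=0$. As $\rho(\jj)\subseteq\jj\tens H^*$, the ideal $\jj$ annihilates $L\tens H^*$, which is therefore semisimple.

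Tensoring with a finite-dimensional $H^*$-module has a left adjoint, given by tensoring with a dual module. So if $L'$ is a simple submodule of $L\tens H^*$, then $L$ is a quotient of a module of dimension $|H|\dim L'$. This gives the bound on the length.
\end{proof}

The second lemma is a version of the theorem of Motzkin and Taussky \cite{MT}. Our matrices may be large compared with $p$, so we assume tame ramification instead of a bound on their size. The proof follows the one over the complex numbers in \cite[Chapter II]{Ka}.

\begin{lemma}\label{pencil}
Let $F$ be algebraically closed of characteristic $p$, let $\Omega$ be an algebraic closure of $F(s)$, and let $M_0,M_1$ be endomorphisms of a finite-dimensional $F$-space $U$. Suppose that all $\Omega$-linear combinations of $M_0,M_1$ are diagonalizable, and that the eigenvalues of $M(s)=M_0+sM_1$ lie in a Galois extension of $F(s)$ of degree prime to $p$. Then $M_0M_1=M_1M_0$.
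\end{lemma}
\begin{proof}
Fix $s_0\in F$ and put $z=s-s_0$. By Hensel's lemma $U\tens F[[z]]$ is a direct sum of $M(s)$-stable submodules $U_a$ lifting the eigenspaces of $M(s_0)$. As $M(s_0)$ is diagonalizable,
\begin{equation}\label{local} M(s)=a+zN_a\quad\text{on }U_a,\qquad N_a\in\End_{F[[z]]}(U_a). \end{equation}
At $s=\infty$ the same applies with $z=1/s$ to $zM(s)=M_1+zM_0$.

Let $C$ be the smooth projective curve given by the Galois extension, and view an eigenvalue $\lambda$ of $M(s)$ as a rational function on $C$. By (\ref{local}) we have $\lambda=a+z\nu$ at a point above $s_0$, and $\lambda=as+\nu$ at a point above $\infty$, with $a\in F$ and $\nu$ regular at the point. Ramification is tame, so $z\,d/dz$ maps the local ring of the point into its maximal ideal. Hence $d\lambda/ds$ has no poles, and at a point above $\infty$ it takes the value $a$. It is therefore a constant $b$. Then $\lambda-bs$ has no poles and is constant too.

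So $M(s)=\sum_r(a_r+b_rs)\Pi_r(s)$, where the pairs $(a_r,b_r)$ are distinct and the eigenprojections $\Pi_r$ are rational in $s$. The eigenvalues of $N_a$ in (\ref{local}) are the distinct constants $b_r$ for which $a_r+b_rs_0=a$. Thus on $U_a$ each $\Pi_r$ is a polynomial in $N_a$ over $F$, and has no pole at $s_0$. In the same way it has no pole at $\infty$. The $\Pi_r$ are therefore constant, and $M_0,M_1$ are linear combinations of them.
\end{proof}

We now return to the field $\kk$.

\begin{theorem}\label{Rlinear}
For every action of $H$ on $\kk_R[V]$ the map $R$ is $H$-linear. Equivalently,
\begin{equation}\label{FRT} q_{ik}\,u_{ij}u_{kl}=q_{jl}\,u_{kl}u_{ij},\quad\forall\, i,j,k,l. \end{equation}
\end{theorem}
\begin{proof}
The equivalence is seen by applying $Rh$ and $hR$ to $x_j\tens x_l$. For $i=k$, equation (\ref{FRT}) is the coefficient of $x_i^2$ in $\rho(x_j)\rho(x_l)=q_{jl}\rho(x_l)\rho(x_j)$. So fix $i\ne k$.

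Choose a basis of $H$ and a finitely generated subring of $\kk$ containing the $q_{jl}$, the structure constants of $H$, the coordinates of $e$ and of the $u_{jl}$, and $1/(2|H|^2)!$. Its maximal ideals have finite residue fields and zero intersection. So it is enough to prove (\ref{FRT}) over the algebraic closure $F$ of each residue field. Here $F$ has odd characteristic $p>|H|^2$, the formula for the regular character still holds, and all $q_{jl}^r=1$ for some $r$ prime to $p$.

Choose an irreducible pair of matrices $t_0,t_1$ and matrices $w_1,\dots,w_n$ over $F$ with
\[ t_0t_1=q_{ik}t_1t_0,\quad w_jw_l=q_{jl}^{-1}w_lw_j,\quad t_0^r=t_1^r=1,\quad w_j^r=1. \]
These are provided by twisted group algebras of $(\Z/r)^2$ and $(\Z/r)^n$. Let $\Omega$ be as in Lemma~\ref{pencil}. For $\xi=(\xi_0,\xi_1)\in\Omega^2$ let $L_\xi$ be the module over $\Omega$ on which $x_i,x_k$ act as $\xi_0t_0,\xi_1t_1$ and the other generators as zero. It is simple if $\xi_0\xi_1\ne0$, and a sum of one-dimensional modules otherwise. By Lemma~\ref{semisimple}, $L_\xi\tens H^*$ is semisimple. Each $x_j$ is normal with $x_j^r$ central, so on a simple summand it is either zero or invertible with scalar $r$-th power. Hence $x_j$ is diagonalizable on $L_\xi\tens H^*$.

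We now untwist by putting
\[ M_{0j}=t_0\tens u_{ij}\tens w_j,\quad M_{1j}=t_1\tens u_{kj}\tens w_j,\quad y_j(\xi)=\xi_0M_{0j}+\xi_1M_{1j}. \]
Then $y_j(\xi)$ is the tensor product of the action of $x_j$ on $L_\xi\tens H^*$ with $w_j$. So $y_1(\xi),\dots,y_n(\xi)$ commute and are diagonalizable, and the same is true of their linear combinations.

By the length bound in Lemma~\ref{semisimple}, $y_j(1,s)^r$ has at most $|H|^2$ distinct eigenvalues. Its minimal polynomial over $F(s)$ is thus separable of degree less than $p$. Adjoin to $F(s)$ the roots of these $n$ polynomials and all their $r$-th roots. We obtain a Galois extension of degree prime to $p$ which contains the eigenvalues of $\sum_jv_jy_j(1,s)$ for every $v\in F^n$. By Lemma~\ref{pencil}, $\sum v_jM_{0j}$ commutes with $\sum v_jM_{1j}$. Polarising in $v$, and then taking the coefficient of $\xi_0\xi_1$ in $[y_j(\xi),y_l(\xi)]=0$, we find
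\[ [M_{0j},M_{1l}]+[M_{0l},M_{1j}]=0,\qquad [M_{0j},M_{1l}]-[M_{0l},M_{1j}]=0. \]
So $M_{0j}$ and $M_{1l}$ commute. On cancelling the invertible matrices $t_1t_0$ and $w_lw_j$ this is (\ref{FRT}).
\end{proof}

\section{The datum of an action at roots of unity}

In this section all $q_{ij}$ are roots of unity. They define an alternating bicharacter $q$ on $\Z^n$. The quotient $\hat K$ of $\Z^n$ by its radical is a finite group on which $q$ is nondegenerate. We write it multiplicatively and denote the standard generators by $\alpha_i$. The dual group $K$ acts faithfully on $V$ by $gx_i=\alpha_i(g)x_i$, and we have an isomorphism
\[ \kappa:\hat K\to K,\qquad \alpha(\kappa_\beta)=q(\alpha,\beta). \]
By decomposing $\hat K$ into cyclic factors we choose a bicharacter $\sigma$ with $q(\alpha,\beta)=\sigma(\alpha,\beta)/\sigma(\beta,\alpha)$. In terms of the Fourier idempotents $e_\alpha=|K|^{-1}\sum_g\alpha(g)^{-1}g$ we put
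\[ J=\sum_{\alpha,\beta}\sigma(\alpha,\beta)\,e_\alpha\tens e_\beta,\qquad \Rcal=JJ_{21}^{-1}=\sum_\beta\kappa_\beta\tens e_\beta. \]
Any $K$-module algebra acquires a new product $a\bullet b=\cdot J(a\tens b)$. As in \cite[Section 6]{GM}, we have $A=(\kk[V],\bullet)$ and $R=\tau\circ\Rcal$, where $\tau$ is the flip.

For a finite group $\Gamma\supseteq K$ let $\Delta_0$ be the usual coproduct of $\kk\Gamma$, and let $(\kk\Gamma)_J$ be the same algebra with coproduct $\Delta=J^{-1}\Delta_0(\ )J$. Every $\Gamma$-module algebra becomes a $(\kk\Gamma)_J$-module algebra under $\bullet$.

\begin{theorem}\label{untwist}
Let $H$ act on $A$. There is a finite group $K\subseteq\Gamma\subset\GL(V)$ such that $H$ is a Hopf subalgebra of $(\kk\Gamma)_J$, its action on $A$ is the restricted one, and $\kk\Gamma=\kk K\cdot H$.
\end{theorem}
\begin{proof}
Both $H$ and $\kk K$ embed in $\Ecal=\prod_m\End(V^{\tens m})$. We regard $\Ecal\tens\Ecal$ as a subalgebra of $\prod_{a,b}\End(V^{\tens a}\tens V^{\tens b})$. Then both coproducts are restrictions of the algebra map $\Delta:(x_m)\mapsto(x_{a+b})$.

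The map $\tau\circ\Rcal:V^{\tens a}\tens V^{\tens b}\to V^{\tens b}\tens V^{\tens a}$ is a composite of copies of $R$, so it is $H$-linear by Theorem~\ref{Rlinear}. That is,
\begin{equation}\label{quasi} \Rcal\,\Delta(h)=\Delta^{\rm op}(h)\,\Rcal \end{equation}
for $h\in H$. Hence
\[ \sum_\beta\kappa_\beta\tens he_\beta=(S(h_{(3)})h_{(2)}\tens h_{(1)})\Rcal=\sum_\beta S(h_{(3)})\kappa_\beta h_{(1)}\tens e_\beta h_{(2)}. \]
The $\kappa_\beta$ are linearly independent, so $he_\beta\in\kk K\cdot H$. Thus $\tilde H=\kk K\cdot H$ is a finite-dimensional subalgebra of $\Ecal$, and $\Delta$ makes it a bialgebra.

Multiplication $\kk K\tens H\to\tilde H$ is a surjective coalgebra map, and it is convolution invertible. So $\id$ becomes invertible under the induced injection $\Hom(\tilde H,\tilde H)\to\Hom(\kk K\tens H,\tilde H)$ of convolution algebras. As these are finite-dimensional, $\tilde H$ has an antipode.

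Equation (\ref{quasi}) also holds on $K$, hence on $\tilde H$. The twisted coproduct $\Delta_0=J\Delta(\ )J^{-1}$ is therefore cocommutative. Over $\kk$ this means that $(\tilde H,\Delta_0)$ is the group algebra of a finite group $\Gamma$, which contains $K$. The tensor powers of $V$ formed with $\Delta$ and with $\Delta_0$ are isomorphic modules, so $\Gamma$ is faithful on $V$.
\end{proof}

Let $\Fcal$ be the space of functions on $\Gamma$, extended linearly to $\kk\Gamma$. We give it the $\bullet$-product for the right translation action $(x\cdot f)(y)=f(yx)$, namely
\begin{equation}\label{bullet} (f\bullet f')(y)=(f\tens f')(\Delta_0(y)J). \end{equation}
It is a $(\kk\Gamma)_J$-module algebra under right translation. The group $\Gamma$ also acts on it by algebra automorphisms through \emph{left} translation, and from now on the action of $\Gamma$ on $\Fcal$ means this one. We put
\[ E=\Fcal^H,\qquad Y_X=\Hom_H(X,\Fcal)=(\kk\Gamma\tens_HX)^*. \]
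Each $Y_X$ is an $E$-bimodule with a compatible action of $\Gamma$.

Sending $a\in\kk[V]$ to the function $y\mapsto ya$ identifies $\kk[V]$ with the algebra of equivariant functions $\Gamma\to\kk[V]$, and turns the action on $\kk[V]$ into right translation. After twisting we have $A\cong(\kk[V]\tens\Fcal)^\Gamma$ as $H$-module algebras. Consequently
\begin{equation}\label{inv} A^H\cong(\kk[V]\tens E)^\Gamma,\qquad \Hom_H(X,A)\cong(\kk[V]\tens Y_X)^\Gamma. \end{equation}
The next proposition says that $E$ is a twisted group algebra and a crossed $\Gamma$-module. Algebras of this shape are familiar from \cite{Da}.

\begin{proposition}\label{crossed}
\begin{enumerate}
\item There are a subgroup $\Lambda\subseteq\hat K$ and a basis $\{\phi_\alpha\mid\alpha\in\Lambda\}$ of $E$ with $\phi_\alpha\bullet\phi_\beta=\sigma(\alpha,\beta)\phi_{\alpha\beta}$ and $g\phi_\alpha=\alpha(g)^{-1}\phi_\alpha$ for $g\in K$. Moreover $|\Gamma|=|\Lambda||H|$, and the elements of $\Lambda$ are trivial on $K\cap H$.
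\item $\kappa(\Lambda)$ is normal in $\Gamma$, and $\gamma\phi_\alpha\in\kk\phi_{\alpha'}$ where $\kappa_{\alpha'}=\gamma\kappa_\alpha\gamma^{-1}$.
\item $X\mapsto Y_X$ is a bijection from simple $H$-modules to simple $E\#\Gamma$-modules, and $\dim Y_X=|\Lambda|\dim X$.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $\pi:\kk\Gamma\to M=\kk\Gamma/\kk\Gamma H^+$ be the projection, so that $E=M^*$.

For part (1), $M$ is spanned by $\pi(K)$, so restriction embeds $E$ in the functions on $K$. The image is stable under translation and is therefore spanned by a set $\Lambda$ of characters, which are trivial on $K\cap H$. Let $\phi_\alpha$ restrict to $\alpha$. The product formula follows from (\ref{bullet}) and shows that $\Lambda$ is a subgroup. By Fact~\ref{facts}(2), $\kk\Gamma$ is free over $H$ of rank $\dim M=|\Lambda|$.

For part (2), let $x=gh$ with $g\in K$, $h\in H$. Both $\Delta x$ and $\Delta^{\rm op}x$ send $1\tens\pi(1)$ to $gh\tens\pi(g)$. By linearity they agree on $1\tens\pi(1)$ for all $x\in\kk\Gamma$. Replacing $x$ by $xg$, we see that they agree on $g\tens\pi(g)$. They commute with right multiplication in the first factor, so they agree on all of $\kk\Gamma\tens M$. By (\ref{quasi}), $\Rcal$ commutes on this module with every $\Delta x$. As it also commutes with $J$, it commutes with $\gamma\tens\gamma$ for $\gamma\in\Gamma$. Applied to $1\tens m$ with $m\in e_\alpha M$, this reads
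\[ \gamma\kappa_\alpha\tens\gamma m=\sum_\beta\kappa_\beta\gamma\tens e_\beta\gamma m. \]
So $e_\beta\gamma m\ne0$ forces $\kappa_\beta=\gamma\kappa_\alpha\gamma^{-1}$. Since $\phi_\alpha$ is dual to the line $e_\alpha M$, the claim follows.

For part (3), $\Fcal$ is a free $H$-module of rank $|\Lambda|$. This gives $\dim Y_X$, and also $\dim\End_H(\Fcal)=|\Lambda|^2|H|=\dim E\#\Gamma$. An operator on $\Fcal$ which commutes with $\Gamma$ is right translation by some $x\in\kk\Gamma$. Suppose that it also commutes with left multiplication by $E$. Evaluating at $1$ we have
\[ (\phi\tens f)(J\Delta x)=(\phi\tens f)(J(1\tens x)),\quad\forall\,\phi\in E,\ f\in\Fcal. \]
As $J$ is invertible on $M\tens\kk\Gamma$, this says that $\pi(x_{(1)})\tens x_{(2)}=\pi(1)\tens x$. So $x\in H$ by Fact~\ref{facts}(3). The algebra $E\#\Gamma$ is semisimple, so by the double commutant theorem it maps onto $\End_H(\Fcal)$, and by dimensions it does so isomorphically. The simple modules of $\End_H(\Fcal)$ are the $Y_X$.
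\end{proof}

Let $\Lambda_0$ be the radical of $q$ on $\Lambda$ and put $\bar\Lambda=\Lambda/\Lambda_0$. The centre of $E$ is spanned by the $\phi_\alpha$ with $\alpha\in\Lambda_0$. Its $K$-invariants are the scalars, so $K$ permutes the $|\Lambda_0|$ primitive central idempotents transitively. We fix one of them and call it $c$.

\begin{definition}\label{datum}
The \emph{datum} of the action is $(\Gamma,\Lambda,D,I,W)$, where:
\begin{enumerate}
\item $D=Ec$, a full matrix algebra;
\item $I\subseteq\Gamma$ is the stabilizer of $c$;
\item $W\subseteq I$ is the kernel of the action of $I$ on $D$.
\end{enumerate}
We write $W_0$ for the subgroup generated by the reflections in $W$. It is normal in $I$.
\end{definition}

The algebra $D$ is the direct sum of the lines $\kk\phi_\alpha c$, which are indexed by $\bar\Lambda$. The group $K\cap I$ is the annihilator of $\Lambda_0$, so it acts on these lines by distinct characters, and its image in $I/W$ has order $\dim D$. Therefore
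\begin{equation}\label{orders} \Gamma=KI,\qquad |I|=|H|\dim D,\qquad |W|\le|H|. \end{equation}
Moreover $Y\mapsto cY$ is an equivalence from $E\#\Gamma$-modules to $D\#I$-modules, we have $\dim cY_X=\dim X\dim D$, and (\ref{inv}) becomes
\begin{equation}\label{invI} A^H\cong(\kk[V]\tens D)^I,\qquad \Hom_H(X,A)\cong(\kk[V]\tens cY_X)^I. \end{equation}

\begin{lemma}\label{tracezero}
A reflection $s\in I\setminus W$ has trace zero on every finite-dimensional $D\#I$-module.
\end{lemma}
\begin{proof}
Write $D=\End(U)$. Then $s$ acts on $D$ as conjugation by some $u$, which we scale so that its order divides that of $s$. A $D\#I$-module has the form $U\tens U'$ with $s$ acting as $u\tens u'$, so we have to show that $\tr\,u=0$. The trace of $s$ on $D$ is $\tr(u)\tr(u^{-1})$, and the two factors are Galois conjugate. Hence it is enough to show that the trace on $D$ vanishes.

By Proposition~\ref{crossed}(2), $s$ permutes the lines $\kk\phi_\alpha c$ by an automorphism $\bar s$ of $\bar\Lambda$. Since $s$ is an algebra automorphism, $\bar s$ preserves the nondegenerate form $q$. On the lines indexed by the fixed subgroup $\Phi$ of $\bar s$ it acts through a character of $\Phi$. So its trace on $D$ is $|\Phi|$ if this character is trivial and $0$ otherwise. If $\bar s=1$ the character is nontrivial because $s\notin W$, and we are done.

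Suppose that $\bar s\ne1$. Then $s$ normalises the abelian group $\kappa(\Lambda)$ without centralising it, so it moves some weight space $V_1\subset V$ of this group to another one $V_2$. As $s-1$ has rank one, $V_1,V_2$ are lines, and the image of $s-1$ is a third line in $V_1\oplus V_2$. It follows that $s$ interchanges $V_1,V_2$, that it is the identity on the other weight spaces, and that $s^2=1$. For $g\in\kappa(\Lambda)$ the commutator $sgs^{-1}g^{-1}$ is then of the form ${\rm diag}(a,a^{-1},1,\dots,1)$. Hence the group
\[ C=\{\bar s(\alpha)\alpha^{-1}\mid\alpha\in\bar\Lambda\} \]
is cyclic, and so isotropic for $q$. Its orthogonal complement is $\Phi$, so $\bar s$ fixes $C$ pointwise. But $\bar s$ also inverts $C$. Therefore $|C|=2$ and $|\Phi|=(\dim U)^2/2$, which is not the square of an integer. On the other hand $u^2=1$, so the trace of $s$ on $D$ is the square of the integer $\tr\,u$. It must be $0$.
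\end{proof}

\begin{proposition}\label{molien}
For a simple $H$-module $X$, the ratio $P_X/P_\kk$ is a rational function with value $\dim X$ at $t=1$. The element
\[ \omega_0=\sum_{s}\frac{1-s}{1-\det s}\in\kk W_0, \]
summed over the reflections in $W$, acts on $cY_X$ as the scalar $\mu(X)$.
\end{proposition}
\begin{proof}
By (\ref{invI}) and Molien's formula,
\[ P_X(t)=\frac1{|I|}\sum_{\gamma\in I}\frac{\tr(\gamma|cY_X)}{\det(1-t\gamma)}. \]
In view of Lemma~\ref{tracezero} this gives
\[ |I|(1-t)^nP_X(t)=\dim X\dim D+(1-t)\sum_s\frac{\tr(s|cY_X)}{1-\det s}+O((1-t)^2), \]
with $s$ running over the reflections in $W$. These act trivially on $cY_\kk=D$. Dividing by the same expansion for $\kk$, we obtain
\[ P_X(t)/P_\kk(t)=\dim X-(1-t)\,\frac{\tr(\omega_0|cY_X)}{\dim D}+O((1-t)^2). \]
Finally, $\omega_0$ is central in $D\#I$, so it acts on the simple module $cY_X$ as a scalar.
\end{proof}

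The following special case is immediate from (\ref{invI}) and Proposition~\ref{crossed}(3). It gives a reason for the coincidences between reflection Hopf algebras and group algebras of reflection groups of the kind noted in \cite{Ki}.

\begin{corollary}\label{isotropic}
If $q$ is trivial on $\Lambda$, then $D=\kk$ and $W=I\supseteq K\cap H$. In this case $A^H\cong\kk[V]^W$, and $H\cong\kk W$ as algebras.
\end{corollary}

\section{Structure of $A^H$}

\subsection{Parameters of finite order}
We keep the assumptions and notation of Section~4.

\begin{proposition}\label{generate}
If $\rr$ generates $H$ as an algebra, then $W=W_0$ and $|W|=|H|$.
\end{proposition}
\begin{proof}
Suppose not. By (\ref{orders}) we have $|W_0|<|H|$, so the semisimple algebra $D\#(I/W_0)$ has dimension greater than $(\dim D)^2$. It therefore has a simple module other than $D$. By Proposition~\ref{crossed}(3) there is a nontrivial simple $H$-module $X$ such that $W_0$ acts trivially on $cY_X$. We claim that
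\begin{equation}\label{same} \mu(Z)=\mu(X')\quad\text{for all simple $X'$ and all simple } Z\subseteq X\tens X'. \end{equation}

The product of $\Fcal$ followed by restriction to $Z$ gives a map of $E\#\Gamma$-modules $Y_X\tens_EY_{X'}\to Y_Z$. Let $0\ne w=\sum v\tens v'\in Z$. By (\ref{bullet}), the image of $f\tens f'$ sends $w$ to a function whose value at $1$ is the pairing of $f\tens f'$ with
\[ J\cdot\sum(1\tens v)\tens(1\tens v')\in(\kk\Gamma\tens_HX)\tens(\kk\Gamma\tens_HX'). \]
This element is nonzero. So our map is nonzero, and it is onto because $Y_Z$ is simple. Hence $cY_Z$ is spanned by the images of the spaces $cY_Xc'\tens c'Y_{X'}$, where $c'=\gamma c$ runs over the primitive central idempotents of $E$ with $cY_Xc'\ne0$.

Fix such a $c'$. For $y\in cY_X$, $\phi\in E$ and $g\in W_0$ we have $y\phi=g(y\phi)=y\,g(\phi)$. The annihilator of the right $E$-module $cY_X$ is a sum of blocks other than $Ec'$, so $g(\phi)c'=\phi c'$. Taking $\phi=c'$ we see that $W_0$ fixes $c'$, and then that it acts trivially on $Ec'$. Thus $W_0\subseteq\gamma W\gamma^{-1}$. As $W_0$ is generated by reflections, $W_0\subseteq\gamma W_0\gamma^{-1}$, and equality holds by orders. So $\omega_0=\gamma\omega_0\gamma^{-1}$ acts on $c'Y_{X'}=\gamma(cY_{X'})$ as $\mu(X')$. Since $W_0$ is trivial on $cY_Xc'$, it follows that $\omega_0$ acts on $cY_Z$ as $\mu(X')$. This proves (\ref{same}).

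Equation (\ref{same}) says that $\Delta\omega$ acts on $X\tens X'$ as $1\tens\omega$ for every $X'$. Hence each element $\omega_{(1)}f(\omega_{(2)})$ of $\rr$ acts on $X$ as the scalar $f(\omega)$, which is its counit. As $X$ is nontrivial, $\rr$ cannot generate $H$.
\end{proof}

\begin{proposition}\label{skew}
If $W=W_0$ and $|W|=|H|$, then $\Gamma=KW$, and $A^H$ is a skew polynomial ring on $n$ homogeneous generators whose degrees are those of $W$.
\end{proposition}
\begin{proof}
By (\ref{orders}), $Q=I/W$ has order $\dim D$, so it is the image of $K\cap I$. Thus $\Gamma=KW$, the group $Q$ is abelian, and the lines $\kk\phi_\alpha c$ afford each character of $Q$ exactly once. By (\ref{invI}), $A^H\cong(\kk[V]^W\tens D)^Q$.

By the classical theorem, $\kk[V]^W=\kk[f_1,\dots,f_n]$ is a polynomial ring, and we may take the $f_i$ to be homogeneous eigenvectors of $Q$. Choose $d_i$ among the $\phi_\alpha c$ so that $f_i\tens d_i$ is $Q$-invariant. The $d_i$ are invertible in $D$ and commute up to scalars. For each monomial in the $f_i$, the corresponding monomial in the $d_i$ spans the only line which makes it invariant. So the ordered monomials in the $f_i\tens d_i$ are a basis of $A^H$.
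\end{proof}

\subsection{Arbitrary parameters}
Now let $H$ act on $A$, with no restriction on $q=(q_{ij})$. The matrices $\beta$ with $\beta_{ii}=\beta_{ij}\beta_{ji}=1$ form a torus under entrywise multiplication. Let $\Tcal$ be the identity component of its closed subgroup
\[ \{\beta\mid\beta_{ik}=\beta_{jl}\text{ whenever }u_{ij}u_{kl}\ne0\}. \]
For $\beta\in\Tcal$ the operator $\hat\beta(x_i\tens x_k)=\beta_{ik}\,x_i\tens x_k$ is $H$-linear.

\begin{lemma}\label{deform}
We can write $q=q'\beta^2$ with $q'$ of finite order and $\beta\in\Tcal$. For any such choice the action of $H$ on $V$ extends to the skew polynomial ring $A'$ with parameters $q'$, and $A\cong A'$ as graded $H$-modules.
\end{lemma}
\begin{proof}
By (\ref{FRT}) each generator $u_{ij}$ of $H^*$ is normal, hence zero or invertible on each simple $H^*$-module. If $u_{ij}u_{kl}\ne0$ then, as $H^*$ is semisimple, both factors are invertible on some simple module. Taking determinants in (\ref{FRT}) shows that $q_{ik}/q_{jl}$ is a root of unity. So a positive power of $q$ lies in $\Tcal$. Since $\Tcal$ is divisible, we obtain the factorisation.

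The operator $R'=R\hat\beta^{-2}$ is $H$-linear, so $H$ acts on $A'=\kk_{R'}[V]$. On $V^{\tens m}$ the operator $\hat\beta$ acting in any two places $a<b$ is $H$-linear, because it is conjugate by copies of $R$ to $\hat\beta$ acting in adjacent places. The product of these operators over all $a<b$ carries the relations of $A$ in degree $m$ onto those of $A'$.
\end{proof}

In particular $A$ and $A'$ have the same $P_X$, $\mu$ and $\rr$. We fix such a factorisation, with $\beta=1$ if $q$ has finite order, and by the datum of $A$ we mean that of $A'$.

\begin{lemma}\label{back}
Proposition~\ref{skew} holds for arbitrary parameters.
\end{lemma}
\begin{proof}
Decompose $V=\bigoplus V_\nu$ by grouping together the $x_i$ for which the rows of $\beta$ agree. We first show that each reflection $s\in\Gamma$ preserves every $V_\nu$.

Let $\theta\in\Tcal$. On $V\tens V$ the operator $\hat\theta$ commutes with $H$, with $K$ and with $J$, and hence with $s\tens s$. Thus
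\[ s_{ij}s_{kl}\ne0\ \Longrightarrow\ \theta_{ik}=\theta_{jl}. \]
Write $s_{ij}=\delta_{ij}+v_i\lambda_j$, and suppose that $s_{ij}\ne0$ with $i\ne j$. We need $\theta_{ik}=\theta_{jk}$ for all $k$, and this is clear if $s_{kk}\ne0$. If $s_{kk}=0$ and $k\ne i,j$, then $v_k,\lambda_k\ne0$. So $s_{kj},s_{ik}\ne0$, which gives $\theta_{ik}=\theta_{jj}=1$ and $\theta_{jk}=\theta_{ii}=1$. For $k=i$ and for $k=j$ the assertion is that $\theta_{ij}=1$, so it remains to consider $s_{ii}=s_{jj}=0$. Then $s_{ji}\ne0$, so $\theta_{ij}^2=1$ for all $\theta\in\Tcal$, and $\theta_{ij}=1$ because $\Tcal$ is connected.

Under our hypothesis $\Gamma=KW$ is generated by $K$ and reflections. So $\Gamma$, and with it $H$, preserves the multigrading of $A'$ defined by the $V_\nu$. The $f_i$ in the proof of Proposition~\ref{skew} may then be chosen multihomogeneous. Now $\beta$ defines a bicharacter on the grading group, and the twist of $A'$ by this bicharacter is $A$ as an $H$-module algebra. Hence $A^H$ is the corresponding twist of $A'{}^H$, which is a skew polynomial ring on the same generators.
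\end{proof}

We can now collect these results.

\begin{theorem}\label{maintheorem}
Let a finite-dimensional semisimple Hopf algebra $H$ act homogeneously and inner faithfully on a skew polynomial ring $A$ in $n$ variables over $\kk$. Then the following are equivalent.
\begin{enumerate}
\item $A^H$ has finite global dimension.
\item $\mu(X)\ne0$ for every nontrivial simple $H$-module $X$.
\item The reflection coideal $\rr$ generates $H$ as an algebra.
\item $W\subset\GL(V)$ is generated by reflections and has order $\dim H$.
\item $A^H$ is a skew polynomial ring on $n$ homogeneous generators.
\end{enumerate}
In this case the degrees of the generators are the degrees of the reflection group $W$.
\end{theorem}
\begin{proof}
Assume (1) and let $X$ be simple and nontrivial. The $A^H$-module $\Hom_H(X,A)$ is a graded direct summand of $A$, so it is free by Fact~\ref{facts}(4). It vanishes in degree zero. Hence $P_X/P_\kk$ is a sum of $\dim X$ positive powers of $t$, and $\mu(X)>0$. This is (2).

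Assume (2) and let $B$ be the right coideal subalgebra generated by $\rr$. It contains $\omega$, which is central in $H$ with $\epsilon(\omega)=0$. So $\omega$ annihilates $H\tens_B\kk$, and by (2) this module is a sum of trivial modules. As it is cyclic it has dimension at most one. By Fact~\ref{facts}(2) we have $B=H$, which is (3).

Next, (3) implies (4) by Lemma~\ref{deform} and Proposition~\ref{generate}. Condition (4) implies (5) and the final assertion by Proposition~\ref{skew} and Lemma~\ref{back}. Finally, a skew polynomial ring in $n$ variables has global dimension $n$.
\end{proof}

\section{Worked out examples}

In the first example we recover a known result without computing any invariants.

\begin{example}
The Kac-Paljutkin algebra $H_8$ acts on the quantum plane with $q_{12}^2=-1$, and it contains group-like elements acting as ${\rm diag}(\pm1,\pm1)$, see \cite{KKZ3,Ki}. Here $\hat K=(\Z/4)^2$. The elements of $\Lambda$ are trivial on $K\cap H_8$, so they are squares, and $q$ is trivial on $\Lambda$. By Corollary~\ref{isotropic}, $W$ is a nonabelian subgroup of $\GL_2$ of order $8$ which contains a Klein four-group. It is therefore the dihedral reflection group, and $A^{H_8}$ is a commutative polynomial ring with generators of degrees $2$ and $4$.
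\end{example}

\begin{example}
Let $m,r\ge2$ and $l\ge1$. Consider the square-free solution of multipermutation level two on $\{x_1,\dots,x_m,a_1,\dots,a_l\}$ in which each $a_j$ acts as the cycle $(x_1\cdots x_m)$ and the $x_i$ act trivially. In its quantum space $A$ the $x_i$ commute, the $a_j$ commute, and $a_jx_i=x_{i+1}a_j$ with indices modulo $m$. Following \cite{GM}, take a primitive $m$-th root of unity $\theta$ and put $y_\eta=\sum_i\theta^{-i\eta}x_i$. Then $a_jy_\eta=\theta^\eta y_\eta a_j$, so $A$ is a skew polynomial ring.

We grade $A$ by $G=(\Z/r)^m\rtimes\Z/m$, giving $x_i$ the degree of the $i$-th generator of $(\Z/r)^m$ and each $a_j$ that of the generator of $\Z/m$. Thus the function algebra $H=\kk(G)$ acts. Its simple modules $X_g$ are labelled by $g=(b_1,\dots,b_m;f)$ with $0\le b_i<r$ and $0\le f<m$. Counting monomials,
\[ P_{X_g}(t)=\frac{t^{b_1+\cdots+b_m}}{(1-t^r)^m}\cdot\frac1m\sum_{j=0}^{m-1}\frac{\theta^{-jf}}{(1-\theta^jt)^l}. \]
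So $\omega$ is the function on $G$ given by
\[ \omega(g)=\begin{cases}b_1+\cdots+b_m+f&\text{if }l=1,\\ b_1+\cdots+b_m&\text{if }l\ge2.\end{cases} \]

For $l=1$ it vanishes only at the identity, in agreement with $A^H=\kk[x_1^r,\dots,x_m^r,a_1^m]$, which is one of the examples in \cite{GKMV}. For $l\ge2$ it vanishes exactly on the subgroup $\Z/m$, so $A^H$ has infinite global dimension. This subgroup contains no nontrivial normal subgroup of $G$. Hence $\omega$ does not factor through a proper quotient of $G$, and $\rr$ lies in no proper Hopf subalgebra of $H$. It is therefore essential in Theorem~\ref{maintheorem}(3) that $\rr$ generates $H$ as an algebra.
\end{example}

\section{Epilogue}

Theorems~\ref{Rlinear} and~\ref{untwist} make no assumption on the invariants. They give the following extension to skew polynomial rings of the result of Etingof and Walton \cite{EW1} that semisimple Hopf actions on $\kk[V]$ are group actions.

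\begin{proposition}
\begin{enumerate}
\item A semisimple Hopf algebra has a homogeneous inner faithful action on some skew polynomial ring if and only if it is a Hopf subalgebra of $(\kk\Gamma)_J$, where $\Gamma$ is a finite group and $J$ is given by a bicharacter on the dual of an abelian subgroup.
\item If no ratio $q_{ik}/q_{jl}$ is a root of unity other than $1$, then every semisimple Hopf algebra acting in this way on $\kk_R[V]$ is a group algebra.
\end{enumerate}
\end{proposition}
\begin{proof}
In part (1) necessity follows from Lemma~\ref{deform} and Theorem~\ref{untwist}. Conversely, take a faithful representation $V$ of $\Gamma$ and a basis which diagonalizes the abelian subgroup. Then $(\kk[V],\bullet)$ is a skew polynomial ring and a $(\kk\Gamma)_J$-module algebra. As $(\kk\Gamma)_J$ is faithful on $\bigoplus_mV^{\tens m}$, so is each of its Hopf subalgebras.

For part (2), we saw in the proof of Lemma~\ref{deform} that $q_{ik}/q_{jl}$ is a root of unity whenever $u_{ij}u_{kl}\ne0$. By (\ref{FRT}) the generators of $H^*$ therefore commute.
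\end{proof}

Conditions (1)--(3) of Theorem~\ref{maintheorem} do not mention $R$, and one may ask whether they remain equivalent for semisimple Hopf actions on the quantum space of an arbitrary finite nondegenerate involutive set-theoretic solution. Our proof of Lemma~\ref{tracezero} uses that the twisting group is abelian, and we leave this open.

\end{document}
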